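\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newcommand{\principle}[1]{\ensuremath{\mathsf{#1}}\xspace}
\newcommand{\mix}{\principle{M_P}}
\newcommand{\il}{\ensuremath{\mathbf{IL}}\xspace}
\newcommand{\ilm}{\ensuremath{\mathbf{IL}\mathsf{M}}\xspace}
\newcommand{\ilp}{\ensuremath{\mathbf{IL}\mathsf{P}}\xspace}
\newcommand{\ilmp}{\ensuremath{\mathbf{IL}\mathsf{M/P}}\xspace}
\newcommand{\ea}{\ensuremath{\mathrm{EA}}\xspace}
\newcommand{\pa}{\ensuremath{\mathrm{PA}}\xspace}
\newcommand{\aca}{\ensuremath{\mathrm{ACA}_0}\xspace}
\newcommand{\zf}{\ensuremath{\mathrm{ZF}}\xspace}
\newcommand{\gb}{\ensuremath{\mathrm{GB}}\xspace}
\newcommand{\isig}{\ensuremath{\mathrm{I}\Sigma_1}\xspace}
\newcommand{\cons}{\mathbin{\blacktriangleright}}
\newcommand{\cf}{\triangle}
\newcommand{\cfc}{\nabla}
\newcommand{\up}{{\uparrow}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
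\newcommand{\cat}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Interpretability and conservativity\\ in finitely axiomatized theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the joint modal logic of interpretability and $\Pi_1$-conservativity over theories such as \isig, \aca and \gb. Over these theories the first notion has the logic \ilp and the second has the logic \ilm. De Jongh and Visser combined the two in a system \ilmp, and conjectured that it is complete for every $\Sigma_1$-sound, finitely axiomatized, sequential extension of \isig. We prove this conjecture. We first give a frame condition for the principle that links the two modalities, and show that \ilmp is complete for finite frames and decidable. Then we embed these frames in arithmetic. We also determine the logic in the absence of $\Sigma_1$-soundness, and the logic of the true principles. As a consequence, \ilmp is the joint logic of interpretability over \pa and over \aca, and likewise over \zf and over \gb if \zf is $\Sigma_1$-sound.
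\end{abstract}

\section{Introduction}

There are two customary ways to say that one theory is at least as strong as another. The first theory may interpret the second, or it may prove all the $\Pi_1$ theorems of the second. Fix a base theory $T$. We write $\alpha\rhd\beta$ if $T+\alpha$ interprets $T+\beta$, and $\alpha\cons\beta$ if $T+\alpha$ proves every $\Pi_1$ theorem of $T+\beta$. Both relations can be expressed in $T$. So we can treat them as modal operators, and ask which laws $T$ proves about them for all choices of the sentences involved. For background we refer to \cite{vis98}.

Over \pa and \zf the two relations coincide. Their logic is \ilm, by the theorem of Berarducci and Shavrukov (\cite{ber90}, \cite{sha88}). Over finitely axiomatized theories like \isig, \aca and G\"odel--Bernays set theory \gb they come apart. Visser \cite{vis90} showed that interpretability then has the logic \ilp, while H\'ajek and Montagna \cite{hm} showed that $\Pi_1$-conservativity still has the logic \ilm. Simpler proofs were found by Zambella \cite{zam92} and Dzhaparidze \cite{dzh94}.

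These theorems do not say how the two relations interact. That question is older than interpretability logic. For sentences about sets, $\Pi_1$-conservativity over \gb is the same as interpretability over \zf. H\'ajek \cite{haj71} found a sentence that is interpretable over \zf but not over \gb, and Solovay found one with the opposite behavior (see \cite{hp93}).

\medskip

One law of interaction is easy to see. Conservativity is preserved when the same $\Sigma_1$ sentence is added on both sides, and interpretability between finitely axiomatized theories is $\Sigma_1$. Therefore
\[
A\cons B\ \to\ A\wedge(C\rhd D)\cons B\wedge(C\rhd D)
\]
is valid. De Jongh and Visser introduced the system \ilmp, which consists of this principle, \ilm for $\cons$ and \ilp for $\rhd$. They conjectured that it is the logic of every $\Sigma_1$-sound, finitely axiomatized, sequential extension of \isig. The conjecture is recorded in de Rijke's report \cite{rij90} of 1990. That report leaves the modal and the arithmetical completeness of \ilmp open, and studies the fragment in which both operators have $\top$ as their left argument. We know of no later result on the full language.

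In this paper we prove both the modal completeness (Theorem \ref{theo:modal}) and the conjecture itself (Theorem \ref{theo:main}). In fact we find the logic of every consistent, finitely axiomatized, sequential extension of \isig, whether it is sound or not.

\medskip

Our frame condition parallels one given by B\'{\i}lkov\'a, de Jongh and Joosten \cite{bjj09}. In their study of Primitive Recursive Arithmetic they meet a variant of Montagna's principle, the characteristic axiom of \ilm. They describe its frames by means of a simulation, defined in stages, which compares two worlds by inclusion of their cones and so transfers negated $\rhd$-formulas from one world to the other. Their variant restricts the antecedent of Montagna's principle, whereas the principle above enlarges the class of side formulas. A comparison of cones appears here as well. Applied to worlds it gives the frame condition. Applied to types of maximal consistent sets it gives finite countermodels, whose worlds are intervals in a tree.

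On the arithmetical side we need a single Solovay function that serves both operators. Ours combines ranked moves as in \cite{dzh94} with auxiliary states as in \cite{vis90}. The obstacle is that interpretability must be analyzed in Elementary Arithmetic, which lacks the induction used to show that a function with ranked moves has a limit. We shall see that no limit is needed there. It is enough that the \emph{set of worlds above the current position} settles down, and that this set consists exactly of the worlds that are cut-free consistent.

\section{Arithmetic}

\subsection{Which theories?}

We call a theory $T$ \emph{suitable} if it is consistent, finitely axiomatized and sequential, and comes with a fixed interpretation of \isig. Arithmetical formulas are read in $T$ through this interpretation. The theories $\mathrm{I}\Sigma_n$ for $n\geq1$, \aca and \gb are the main examples. From now on $T$ is a suitable theory. By \ea we mean $\mathrm{I}\Delta_0+\mathsf{exp}$.

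We write $\Box$ for formalized provability from the finite list of axioms of $T$, and $\Box_{\ea}$ for provability in \ea. As usual, $\Diamond$ is $\neg\Box\neg$, and a dot over a variable indicates that its numeral is substituted. The \emph{height} of $T$ is the least $n$ with $T\vdash\Box^n\bot$, and is $\infty$ if there is none. A $\Sigma_1$-sound theory has height $\infty$.

For sentences $\alpha,\beta$ of $T$, the $\Sigma_1$ sentence $\alpha\rhd\beta$ says that $T+\alpha$ proves, under some translation, the finitely many axioms of $T+\beta$, those for identity included. The sentence $\alpha\cons\beta$ says that each $\Pi_1$ theorem of $T+\beta$ is a theorem of $T+\alpha$. We fix a universal $\Pi_1$ formula $\pi(e)=\forall v\,\delta(e,v)$ with $\delta\in\Delta_0$. Then
\[
\isig\vdash\alpha\cons\beta\leftrightarrow\forall e\,\big(\Box(\beta\to\pi(\dot e))\to\Box(\alpha\to\pi(\dot e))\big).
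\]

\subsection{Cut-free provability}

Let $\mathsf{Prf}(c,\alpha)$ say that $c$ codes a cut-free proof of $\alpha$ from the axioms of $T$. We put $\cf\alpha:=\exists c\,\mathsf{Prf}(c,\alpha)$ and $\cfc\alpha:=\neg\cf\neg\alpha$.

We measure the complexity of a formula by its depth of quantifier alternations. For each fixed $k$, the theory \ea proves cut elimination for proofs all of whose formulas have complexity at most $k$. Substituting numerals and applying a fixed translation raise complexity only by a constant. See \cite{ger05} and \cite[Section 2.3]{vis19}. The following facts are standard. The last is an easy case of what is called small reflection in \cite{vv94}.

\begin{lemma}\label{lemm:cf}\
\begin{enumerate}
\item $\isig\vdash\forall\alpha\,(\Box\alpha\leftrightarrow\cf\alpha)$.
\item If $T\vdash\forall n\,(\bigwedge_{i<m}\varphi_i(n)\to\psi(n))$, then $\ea\vdash\bigwedge_{i<m}\cf\varphi_i(\dot n)\to\cf\psi(\dot n)$.
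\item If $\sigma(n)$ is $\Sigma_1$, then $\ea\vdash\sigma(n)\to\cf\sigma(\dot n)$.
\item For each formula $\psi(e)$, $\ea\vdash\forall n\ \cf\,\forall c,e{\leq}\dot n\,\big(\mathsf{Prf}(c,\psi(\dot e))\to\psi(e)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is formalized cut elimination. In 2 and 3 the usual proofs have complexity below a standard bound, so their cuts can be eliminated in \ea.

For 4 we reason in \ea. For each pair $c,e\leq n$ we construct a proof of the corresponding instance of the implication. If $c$ is a cut-free proof of $\psi(\dot e)$ we use $c$. Otherwise we refute the antecedent by computation. These proofs are elementary in $n$, and by the subformula property their complexity has a standard bound that depends only on $T$ and $\psi$. We join them by a case distinction on $c,e\leq n$ and eliminate the cuts.
\end{proof}

\subsection{The Friedman characterization}

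For finitely axiomatized theories, the role of the Orey--H\'ajek characterization is taken over by a theorem of Friedman. Its formalization is due to Visser \cite{vis90}; see also \cite{vis98}.

\begin{lemma}[Friedman, Visser]\label{lemm:friedman}
For all sentences $\alpha,\beta$ of $T$,
\[
\isig\vdash\alpha\rhd\beta\leftrightarrow\Box_{\ea}(\cfc\alpha\to\cfc\beta).
\]
\end{lemma}

Visser proves this in \ea, with cut-free provability in place of $\Box_{\ea}$. In \isig the difference disappears. We also need the following well-known reflection principle, for which see \cite{bek05}.

\begin{lemma}\label{lemm:refl}
For each $\Pi_2$ sentence $\varphi$ we have $\isig\vdash\Box_{\ea}\varphi\to\varphi$.
\end{lemma}

\section{Modal logics and semantics}

Modal formulas are built from variables and $\bot$ with the boolean connectives, $\Box$, and the binary operators $\rhd$ and $\cons$. These two bind less strongly than $\wedge$ and $\vee$, and more strongly than $\to$. The symbol $\circ$ stands for either of them.

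A \emph{realization} $*$ assigns a sentence of $T$ to each variable. It is extended to all formulas by giving $\Box$, $\rhd$ and $\cons$ the meaning of the previous section. It is \emph{arithmetical} if all its values are arithmetical sentences.

\subsection{The logic \ilmp}

The rules of \ilmp are Modus Ponens and Necessitation. Its axioms are those of the provability logic $\mathbf{GL}$ and the following schemata, where $\circ\in\{\rhd,\cons\}$.
\[
\begin{array}{ll}
\principle{J1}&\Box(A\to B)\to A\circ B\\
\principle{J2}&(A\circ B)\wedge(B\circ C)\to A\circ C\\
\principle{J3}&(A\circ C)\wedge(B\circ C)\to A\vee B\circ C\\
\principle{J4}&A\circ B\to(\Diamond A\to\Diamond B)\\
\principle{J5}&\Diamond A\circ A\\
\principle{P}&A\rhd B\to\Box(A\rhd B)\\
\principle{M}&A\cons B\to A\wedge\Box C\cons B\wedge\Box C\\
\mix&A\cons B\to A\wedge(C\rhd D)\cons B\wedge(C\rhd D)
\end{array}
\]
Thus each operator satisfies the basic logic \il, given by \principle{J1}--\principle{J5}. We shall use two familiar theorems of \il:
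\[
\Box A\leftrightarrow\neg A\circ\bot,\qquad\qquad A\circ A\wedge\Box\neg A.
\]
By the first, Montagna's principle \principle{M} follows from the mixed principle \mix. It also allows us to regard $\Box A$ as an abbreviation of $\neg A\rhd\bot$, and we do so in all inductions on formulas.

\subsection{Modal semantics}

As in \cite{bjj09}, we write $x\up$ for $\{y\mid xRy\}$ and $yS\up$ for $\{z\mid ySz\}$. We call the latter set the $S$-\emph{cone} of $y$.

\begin{definition}
A \emph{Veltman frame} is a triple $\langle W,R,S\rangle$. Here $R$ is a transitive, conversely well-founded relation on the nonempty set $W$, and $S$ assigns to each $x\in W$ a preorder $S_x$ on $x\up$ such that $xRyRz$ implies $yS_xz$.

A \emph{double frame} is a quadruple $\langle W,R,S,Q\rangle$ such that $\langle W,R,S\rangle$ and $\langle W,R,Q\rangle$ are Veltman frames. In a model on such a frame $\Box$ is interpreted by $R$, and
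\[
\begin{array}{lll}
x\Vdash A\cons B&\text{iff}&\forall y\,(xRy\Vdash A\ \Rightarrow\ \exists z\ yS_xz\Vdash B),\\
x\Vdash A\rhd B&\text{iff}&\forall y\,(xRy\Vdash A\ \Rightarrow\ \exists z\ yQ_xz\Vdash B).
\end{array}
\]
\end{definition}

Every double frame validates $\mathbf{GL}$ and \principle{J1}--\principle{J5} for both operators \cite{jv90}.

\section{Arithmetical soundness of \ilmp}

This direction of the conjecture was known. We include the argument.

\begin{theorem}\label{theo:sound}
If $\ilmp\vdash A$, then $T\vdash A^*$ for every realization $*$, and $\isig\vdash A^*$ for every arithmetical one.
\end{theorem}

\begin{proof}
The axioms of \ilp for $\rhd$ and of \il for $\cons$ are verified in \isig in the usual way (\cite{vis90}, \cite{hm}). For \mix let $\sigma$ be the $\Sigma_1$ sentence $(C\rhd D)^*$. Reason in \isig and assume $\alpha\cons\beta$. If $T+\beta+\sigma$ proves a $\Pi_1$ sentence $\varphi$, then $T+\beta$ proves $\sigma\to\varphi$. This is again equivalent to a $\Pi_1$ sentence, so $T+\alpha$ proves it. Hence $T+\alpha+\sigma$ proves $\varphi$.
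\end{proof}

\section{A frame condition for \mix}

The frame condition of \principle{M} says that $yS_xz$ implies $z\up\subseteq y\up$. This inclusion makes $z$ inherit the boxed formulas of $y$. For \mix we want $z$ to inherit all $\rhd$-formulas of $y$. The following relation is the cone clause from the simulations of \cite[Section 6]{bjj09}. Since the arguments of $\rhd$ are now arbitrary, each successor has to be matched with itself.

\begin{definition}
In a double frame, $y\sqsubseteq z$ means that for all $u\in z\up$ we have $u\in y\up$ and $uQ_y\up\subseteq uQ_z\up$.
\end{definition}

\begin{lemma}\label{lemm:sim}
If $y\sqsubseteq z$, then $y\Vdash C\rhd D$ implies $z\Vdash C\rhd D$ under every valuation. If $y\not\sqsubseteq z$, then $y\Vdash p\rhd q$ and $z\nVdash p\rhd q$ under some valuation.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, let $u\in z\up$ witness $y\not\sqsubseteq z$. Make $p$ true only at $u$, and $q$ true exactly outside $uQ_z\up$.
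\end{proof}

\begin{theorem}\label{theo:frame}
A double frame validates \principle{P} iff $xRy$ always implies $x\sqsubseteq y$. It validates \mix iff $yS_xz$ always implies $y\sqsubseteq z$.
\end{theorem}

\begin{proof}
The statement about \principle{P} and the sufficiency of the condition for \mix follow directly from Lemma \ref{lemm:sim}. Suppose that $yS_xz$ and $y\not\sqsubseteq z$. Choose the valuation of $p,q$ by the lemma, and make $r$ true only at $y$ and $s$ true only at $z$. Then $x$ forces $r\cons s$ but not $r\wedge(p\rhd q)\cons s\wedge(p\rhd q)$.
\end{proof}

For the arithmetical construction we want frames in which the cone $uQ_x\up$ does not depend on $x$. For \ilp alone, models of this kind go back to Visser; see \cite{vis98}.

\begin{definition}
A double frame is \emph{simple} if there is a preorder on $W$, also written $Q$, such that
\begin{enumerate}
\item $R\subseteq Q$, and $xRyQz$ implies $xRz$;
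\item each $Q_x$ is the restriction of $Q$ to $x\up$;
\item $yS_xz$ implies $z\up\subseteq y\up$.
\end{enumerate}
\end{definition}

In a simple frame $uQ_x\up=uQ\up$ for all $u\in x\up$. So $y\sqsubseteq z$ reduces to $z\up\subseteq y\up$, and by Theorem \ref{theo:frame} the frame validates \ilmp.

\section{Modal completeness of \ilmp}

We proceed in two steps. First we collapse the maximal consistent sets to finitely many types, each with a collection of cones. Then we unravel these collections into a simple frame. Throughout this section $\Phi$ is a finite set of formulas closed under subformulas.

\subsection{Types and their cones}

The letters $\Gamma,\Delta,\Theta$ range over maximal \ilmp-consistent sets. We write $\Gamma\prec\Delta$ if $A\in\Delta$ whenever $\Box A\in\Gamma$. We write $\Gamma\subseteq_\rhd\Delta$ if each formula $A\rhd B$ in $\Gamma$ is in $\Delta$. By \principle{P}, and because boxed formulas are $\rhd$-formulas,
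\begin{equation}\label{equa:prec}
\Gamma\prec\Delta\ \Rightarrow\ \Gamma\subseteq_\rhd\Delta,
\qquad\qquad
\Gamma\subseteq_\rhd\Delta\prec\Theta\ \Rightarrow\ \Gamma\prec\Theta.
\end{equation}

We say that $\Delta$ is \emph{$(\circ,C)$-critical} for $\Gamma$ if $\Delta$ contains no $E$ with $E\circ C\in\Gamma$. This notion comes from de Jongh and Veltman \cite{jv90}. The next lemma is the usual one (compare \cite{gj08}), with \mix in the role of \principle{M}.

\begin{lemma}\label{lemm:crit}
Fix $\Gamma$, $\circ$ and $C$, and let `critical' mean $(\circ,C)$-critical for $\Gamma$.
\begin{enumerate}
\item If $\Delta$ is critical, then $\Gamma\prec\Delta$, $C\notin\Delta$, and each $\Theta$ with $\Delta\prec\Theta$ is critical. If $C=\bot$, then each $\Delta$ with $\Gamma\prec\Delta$ is critical.
\item If $A\circ C\notin\Gamma$, then some critical set contains $A\wedge\Box\neg A$.
\item Let $\Delta$ be critical, $A\in\Delta$ and $A\circ B\in\Gamma$. Then some critical set contains $B\wedge\Box\neg B$.
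\item If $\circ$ is $\cons$ in item 3, there is also a critical $\Delta'$ with $B\in\Delta'$ and $\Delta\subseteq_\rhd\Delta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I:=\{E\mid E\circ C\in\Gamma\}$. By \principle{J1}--\principle{J3} this is an ideal: it contains $\bot$, is closed under disjunction, and contains each formula that provably implies one of its members. So a set of formulas extends to a critical set as soon as none of its finite conjunctions is in $I$.

By \principle{J1}, the ideal contains $C$, and it contains $\neg E$ whenever $\Box E\in\Gamma$. By \principle{J5} and \principle{J2}, $E\in I$ implies $\Diamond E\in I$. If $C=\bot$, then $E\in I$ implies $\Box\neg E\in\Gamma$. This gives 1. For 2, note that $A\wedge\Box\neg A\in I$ would imply $A\in I$. In 3 we have $A\notin I$, hence $B\notin I$, and 2 applies.

For 4, let $G$ be a finite conjunction of $\rhd$-formulas from $\Delta$. Repeated use of \mix shows that $A\wedge G\cons B\wedge G$ is in $\Gamma$. As $A\wedge G\in\Delta$, we have $A\wedge G\notin I$. Hence $B\wedge G\notin I$.
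\end{proof}

Let $\|\Gamma\|$ be the number of $A\in\Phi$ with $\Diamond A\in\Gamma$. Put $\Gamma<\Delta$ if $\Gamma\prec\Delta$ and $\|\Delta\|<\|\Gamma\|$. If $\Gamma\subseteq_\rhd\Delta$, then each $\Diamond A$ in $\Delta$ is in $\Gamma$, so $\|\Delta\|\leq\|\Gamma\|$. With \eqref{equa:prec} we obtain
\begin{gather}
\Gamma\subseteq_\rhd\Delta<\Theta\ \Rightarrow\ \Gamma<\Theta,\label{equa:less}\\
\Gamma\prec\Delta,\ \ A\in\Phi,\ \ A\wedge\Box\neg A\in\Delta\ \Rightarrow\ \Gamma<\Delta.\label{equa:drop}
\end{gather}

\begin{definition}
The \emph{type} of $\Gamma$ is defined by recursion on $\|\Gamma\|$:
\[
t(\Gamma):=\langle\,\Gamma\cap\Phi,\ \{t(\Delta)\mid\Gamma<\Delta\}\,\rangle.
\]
For a type $t$ we write $A\in t$ if $A$ is in its first component, and we write $t\up$ for its second component. A set $U$ of types is \emph{closed} if $s\up\subseteq U$ for all $s\in U$. It \emph{meets} $A$ if $A\in s$ for some $s\in U$.
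\end{definition}

By induction on $n$, the sets $\Gamma$ with $\|\Gamma\|\leq n$ have finitely many types. So there are finitely many types in all. Since types are well-founded objects, $t\notin t\up$.

We now carry the comparison of cones over to types.

\begin{definition}
Let $t$ be a type.
\begin{enumerate}
\item A \emph{$\rhd$-cone} of $t$ is a closed set $U\subseteq t\up$ such that, for each $A\rhd B\in t$, if $U$ meets $A$ then $U$ meets $B$. The set of $\rhd$-cones of $t$ is $\PP(t)$.
\item We write $s\sqsubseteq s'$ if $\PP(s')\subseteq\PP(s)$.
\item A \emph{$\cons$-cone} of $t$ is a closed set $V\subseteq t\up$ such that, whenever $A\cons B\in t$ and $A\in s\in V$, there is $s'\in V$ with $B\in s'$ and $s\sqsubseteq s'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemm:cones}\
\begin{enumerate}
\item If $\Gamma\subseteq_\rhd\Delta$, then $t(\Gamma)\sqsubseteq t(\Delta)$. In particular, $s\in t\up$ implies $t\sqsubseteq s$.
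\item The set $t\up$ is both a $\rhd$-cone and a $\cons$-cone of $t$.
\item If $A\circ B\in\Phi$ and $A\circ B\notin t$, then some $\circ$-cone of $t$ meets $A$ but not $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Gamma\subseteq_\rhd\Delta$, then $t(\Delta)\up\subseteq t(\Gamma)\up$ by \eqref{equa:less}, and each $\rhd$-formula of $t(\Gamma)$ belongs to $t(\Delta)$. So each $\rhd$-cone of $t(\Delta)$ is one of $t(\Gamma)$. This proves 1.

Now let $t=t(\Gamma)$. We claim that for every $C$ the set
\[
U_C:=\{t(\Delta)\mid\Gamma<\Delta\text{ and $\Delta$ is $(\circ,C)$-critical for }\Gamma\}
\]
is a $\circ$-cone of $t$. It is closed by Lemma \ref{lemm:crit}.1 and the transitivity of $<$. If $\circ$ is $\rhd$, the remaining condition follows from Lemma \ref{lemm:crit}.3 and \eqref{equa:drop}. If $\circ$ is $\cons$, we use Lemma \ref{lemm:crit}.4. The set $\Delta'$ it provides satisfies $\|\Delta'\|\leq\|\Delta\|<\|\Gamma\|$, so $t(\Delta')\in U_C$, and $t(\Delta)\sqsubseteq t(\Delta')$ by 1.

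Since $U_\bot=t\up$, we get 2. In 3, the cone $U_B$ meets $A$ by Lemma \ref{lemm:crit}.2 and \eqref{equa:drop}, and it does not meet $B$ by Lemma \ref{lemm:crit}.1.
\end{proof}

\subsection{A frame of intervals}

\begin{definition}
A \emph{family} is a set $\FF$ of closed sets of types that has a largest member $U$, and satisfies $\PP(s)\subseteq\FF$ for all $s\in U$.
\end{definition}

The inclusion $\PP(s)\subseteq\FF$ is then proper, because $s\in U$ and $s\notin s\up$ give $U\notin\PP(s)$. The set of all closed sets is a family. By Lemma \ref{lemm:cones}, $\PP(t)$ is a family with largest member $t\up$. If $U\in\PP(t)$, then
\[
\PP(t){\restriction}U:=\{U'\in\PP(t)\mid U'\subseteq U\}
\]
is a family with largest member $U$, since $U$ is closed.

A \emph{node} is a nonempty sequence $\mu=\langle(\FF_0,V_0),\dots,(\FF_n,V_n)\rangle$, where $\FF_0\supsetneq\dots\supsetneq\FF_n$ are families and the \emph{labels} $V_i$ are arbitrary sets of types. There are finitely many nodes. We write $\FF_\mu$ for $\FF_n$ and $U_\mu$ for its largest member, and $\mu\leq\nu$ if $\mu$ is an initial segment of $\nu$. In that case $\FF_\nu\subseteq\FF_\mu$, and hence $U_\nu\subseteq U_\mu$.

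\begin{definition}
The set $W$ consists of the triples $x=(t_x,x^-,x^+)$ in which $x^-<x^+$ are nodes, $t_x\in U_{x^-}$ and $\FF_{x^+}=\PP(t_x)$. We put
\[
xRy\ :\Leftrightarrow\ x^+\leq y^-,\qquad
xQy\ :\Leftrightarrow\ x^-\leq y^-,\qquad
x\Vdash p\ :\Leftrightarrow\ p\in t_x.
\]
\end{definition}

If $s\in U_\mu$, then $(s,\mu,\mu\cat(\PP(s),V))\in W$ for every label $V$. Therefore
\begin{equation}\label{equa:types}
\{t_y\mid y\in W,\ \mu\leq y^-\}=U_\mu.
\end{equation}
In particular, the types of the worlds in $x\up$ form the set $t_x\up$, and those of the worlds in $yQ\up$ form the set $U_{y^-}$.

It remains to define $S_x$. Suppose $xRy$. Then $x^+<y^+$, and we consider the label $V$ of the entry of $y^+$ that comes directly after $x^+$. If $V$ is a $\cons$-cone of $t_x$ and $t_y\in V$, we put $V(x,y):=V$. Otherwise we put $V(x,y):=t_x\up$. In both cases $V(x,y)$ is a $\cons$-cone of $t_x$ that contains $t_y$. For $y,z\in x\up$ we define
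\[
yS_xz\ :\Leftrightarrow\ y^+\leq z^+\ \text{ and }\ t_z\in V(x,y).
\]

\begin{lemma}
These relations form a finite simple frame.
\end{lemma}

\begin{proof}
Since $x^-<x^+$, the relation $R$ is transitive, irreflexive and included in the preorder $Q$. Clearly $xRyQz$ implies $xRz$, and $y^+\leq z^+$ implies $z\up\subseteq y\up$.

The relation $S_x$ is reflexive on $x\up$. If $xRyRz$, then $y^+<z^+$ and $t_z\in t_y\up\subseteq V(x,y)$, so $yS_xz$. For transitivity it suffices to see that $yS_xz$ implies $V(x,z)\subseteq V(x,y)$. As $y^+\leq z^+$, the same label $V$ is considered for $y$ and for $z$. If the first case of the definition applies to $y$, then $t_z\in V$, and both sets equal $V$. Otherwise $V(x,y)=t_x\up$ and there is nothing to prove.
\end{proof}

\begin{lemma}\label{lemm:truth}
For $A\in\Phi$ and $x\in W$ we have $x\Vdash A$ iff $A\in t_x$.
\end{lemma}

\begin{proof}
We use induction on the formula. Only the two binary operators need attention.

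Suppose $A\rhd B\in t_x$ and $xRy\Vdash A$. We have $U_{y^-}\in\FF_{y^-}\subseteq\FF_{x^+}=\PP(t_x)$. This cone meets $A$, so it meets $B$. By \eqref{equa:types}, some $z\in yQ\up$ forces $B$.

Suppose $A\rhd B\notin t_x$. By Lemma \ref{lemm:cones}.3 there are $U\in\PP(t_x)$ and $s\in U$ such that $A\in s$ and $U$ does not meet $B$. Let $\mu:=x^+$ if $U=t_x\up$, and $\mu:=x^+\cat(\PP(t_x){\restriction}U,\emptyset)$ otherwise. Then $U_\mu=U$. Take $y$ with $t_y=s$ and $y^-=\mu$. Then $xRy\Vdash A$, and no world in $yQ\up$ forces $B$.

Suppose $A\cons B\in t_x$ and $xRy\Vdash A$. Since $V(x,y)$ is a $\cons$-cone of $t_x$, it contains a type $s$ with $B\in s$ and $\PP(s)\subseteq\PP(t_y)$. Let $\nu:=y^+$ if $\PP(s)=\PP(t_y)$, and $\nu:=y^+\cat(\PP(s),\emptyset)$ otherwise. As $s\in t_x\up=U_{x^+}$, the triple $z:=(s,x^+,\nu)$ is a world. It satisfies $yS_xz\Vdash B$.

Suppose $A\cons B\notin t_x$. There are a $\cons$-cone $V$ of $t_x$ and $s\in V$ such that $A\in s$ and $V$ does not meet $B$. Let $y:=(s,x^+,x^+\cat(\PP(s),V))$. Then $xRy\Vdash A$ and $V(x,y)=V$. So no world in $yS_x\up$ forces $B$.
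\end{proof}

\begin{theorem}\label{theo:modal}
A formula is provable in \ilmp iff it is valid in all finite simple frames. The logic \ilmp is decidable.
\end{theorem}

\begin{proof}
We have already seen soundness. Suppose $\ilmp\nvdash A$. Let $\Phi$ be the set of subformulas of $A$, and take $\Gamma$ with $A\notin\Gamma$. Apply \eqref{equa:types} to a node whose last family consists of all closed sets. We find a world of type $t(\Gamma)$, and it refutes $A$ by Lemma \ref{lemm:truth}. Decidability follows, since both the theorems and the formulas with a finite simple countermodel can be enumerated.
\end{proof}

\section{Arithmetical completeness of \ilmp}\label{sect:arith}

In this section we fix a model on a finite simple frame with a root $b$, so that $W=\{b\}\cup b\up$. This is no restriction: in a simple model, passing to $\{b\}\cup b\up$ does not change the forcing at the remaining worlds.

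\subsection{The Solovay function}

We add a new world $0$, with $0\up:=W$ and $S_0:=S_b$. For each $y\in b\up$ we also add an \emph{auxiliary state} $\hat y$. A \emph{state} is a world of $W\cup\{0\}$ or an auxiliary state. Each state has a \emph{range}:
\[
K(x):=x\up\quad\text{for a world }x,\qquad\qquad K(\hat y):=yQ\up.
\]
Every range is a subset of $W$ that is upward closed under $Q$, and hence under $R$. If $s\neq0$, then $K(s)\subseteq b\up$.

We define a state $h(n)$ and a number $r(n)\leq n$ by recursion on $n$. The definition refers to the following formulas.
\[
\begin{array}{lp{9cm}}
\lambda_s&$h(n)=s$ for all sufficiently large $n$.\\
\sigma_z(k)&A move is made at some stage $\geq k$, and the first such move leads to $z$.
\end{array}
\]
The sentence $\lambda_s$ is $\Sigma_2$ and the formula $\sigma_z(k)$ is $\Sigma_1$. For a set $Y$ of worlds, $\lambda_Y$ is $\bigvee_{z\in Y}\lambda_z$.

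\begin{definition}
Put $h(0):=0$ and $r(0):=0$. Let $h(n)=s$. The following moves are \emph{available} at stage $n$.
\begin{description}
\item[$R$-move] to $z\in K(s)$, of rank $n$. The condition is that some $c\leq n$ is a cut-free proof of $\neg\lambda_z$, or of $\lambda_z\to\neg\sigma_z(\dot k)$ for some $k\leq n$ such that no move was made at any stage $m$ with $k\leq m<n$.
\item[$Q$-move] to $\hat y$, of rank $n$. The condition is that $s$ is a world, $y\in K(s)\setminus\{b\}$, and some $c\leq n$ is an \ea-proof of $\neg\lambda_{\hat y}$.
\item[$S$-move] to $z$, of rank $q<r(n)$. The condition is that $s$ and $h(q)$ are worlds with $sS_{h(q)}z$, and that there are $c,e\leq q$ and $v\leq n$ such that $c$ is a cut-free proof of $\lambda_z\to\pi(\dot e)$ and $\neg\delta(e,v)$ holds.
\end{description}
If moves are available, one of them is made. It is chosen by a fixed rule that gives priority to $R$-moves. Then $h(n+1)$ is its target and $r(n+1)$ is its rank. Otherwise $h$ and $r$ keep their values.
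\end{definition}

An $S$-move from $s$ to $s$ counts as a move. The recursion is elementary in $n$ and the codes of the formulas $\lambda_s$ and $\sigma_z$. So, as in \cite{sol76}, the fixed point lemma yields a formalization for which \ea proves the defining clauses.

The $S$-moves are adapted from \cite{dzh94}. The auxiliary states correspond to the models of \ea in Visser's proof \cite{vis90}: the theory \isig excludes them as limits, but \ea need not.

\begin{lemma}\label{lemm:basic}
\ea proves items 1--3, and \isig proves item 4.
\begin{enumerate}
\item If $m\leq n$, then $K(h(n))\subseteq K(h(m))$. An $R$-move makes the range strictly smaller.
\item The range $K(h(n))$ is eventually constant, and at most one $\lambda_s$ holds.
\item An $R$-move or $S$-move of rank $q$ leads to a member of $K(h(q))$.
\item From some stage on no move is available, and the final state is a world.
\end{enumerate}
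\end{lemma}

\begin{proof}
If $z\in K(s)$, then $z\up\subseteq K(s)\setminus\{z\}$ and $zQ\up\subseteq K(s)$. If $sS_xz$, then $z\up\subseteq s\up$. This gives 1. There is only a standard finite number of ranges, so by a finite case distinction some attained range is minimal among the attained ones. This gives 2. Item 3 holds by definition, as $S_x$ is a relation on $x\up$.

For 4, consider the stages after the range has become constant. No $R$-move is made there. Only an $R$-move can follow a $Q$-move, so at most one $Q$-move is made there. Thus from some stage on all moves are $S$-moves, and each of them lowers $r$. By the least number principle for $\Sigma_1$ formulas, $r$ takes a least value on these stages. After that no move is made, so none is available. If the final state were $\hat y$, we would have both $\lambda_{\hat y}$ and $\Box_{\ea}\neg\lambda_{\hat y}$. This contradicts Lemma \ref{lemm:refl}.
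\end{proof}

\subsection{Reasoning in \ea}

We cannot use Lemma \ref{lemm:basic}.4 in \ea, but we can use it under $\cf$. Let $\theta(n)$ say: if any move is made, then the last move has rank greater than $n$.

\begin{lemma}\label{lemm:rank}
$\ea\vdash\forall n\,\cf\theta(\dot n)$.
\end{lemma}

\begin{proof}
Consider the finitely many formulas $\psi(e)$ of the forms
\[
\neg\lambda_z,\qquad\lambda_z\to\neg\sigma_z(e),\qquad\lambda_z\to\pi(e)\qquad\qquad(z\in W).
\]
By items 2 and 4 of Lemma \ref{lemm:cf}, it suffices to derive $\theta(n)$ in $T$ from the assumption that $\mathsf{Prf}(c,\psi(\dot e))\to\psi(e)$ for all these $\psi$ and all $c,e\leq n$.

So reason in $T$, and suppose that the last move has rank at most $n$. By Lemma \ref{lemm:basic}.4 it is an $R$-move or an $S$-move to some $z\in W$, and $\lambda_z$ holds. If it is an $S$-move, there are $c,e\leq n$ such that $c$ proves $\lambda_z\to\pi(\dot e)$ while $\pi(e)$ is false. If it is an $R$-move, some $c\leq n$ proves $\neg\lambda_z$, or proves $\lambda_z\to\neg\sigma_z(\dot k)$ with $k\leq n$. In the latter case this very move makes $\sigma_z(k)$ true. Each case contradicts the assumption.
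\end{proof}

\begin{lemma}\label{lemm:range}
For each state $s\neq0$ we have $\ea\vdash h(n)=s\to\cf\lambda_{K(s)}$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lemm:cf} and \ref{lemm:rank} it suffices to derive $\lambda_{K(s)}$ in $T$ from $h(n)=s$ and $\theta(n)$. Since $s\neq0$, some move is made. The last move has a rank $q>n$ and is not a $Q$-move. So it leads into $K(h(q))$, which is included in $K(s)$.
\end{proof}

\begin{lemma}\label{lemm:exact}
For each range $Y$ and each $z\in W$, \ea proves: if $K(h(n))$ is eventually equal to $Y$, then $\cfc\lambda_z$ holds iff $z\in Y$.
\end{lemma}

\begin{proof}
Suppose $z\in Y$ and $\cf\neg\lambda_z$. Then an $R$-move is available at all large stages. Since $R$-moves have priority, the range drops below $Y$, a contradiction. Suppose $z\notin Y$. Then $Y\neq K(0)$, so Lemma \ref{lemm:range} gives $\cf\lambda_Y$. Hence $\cf\neg\lambda_z$.
\end{proof}

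\subsection{Embedding the model}

\begin{lemma}\label{lemm:solovay}
Let $x\in W\cup\{0\}$ and $y,z\in W$. Then \isig proves the following sentences.
\[
\begin{array}{lll}
1.&\lambda_x\to\Box\lambda_{x\up}&\text{if }x\neq0;\\
2.&\lambda_x\to\Diamond\lambda_y&\text{if }y\in x\up;\\
3.&\lambda_y\rhd\lambda_z&\text{if }yQz;\\
4.&\lambda_x\to\neg(\lambda_y\rhd\neg\lambda_{yQ\up})&\text{if }y\in x\up\text{ and }y\neq b;\\
5.&\lambda_x\to\lambda_y\cons\lambda_z&\text{if }yS_xz;\\
6.&\lambda_x\to\neg(\lambda_y\cons\neg\lambda_{yS_x\up})&\text{if }y\in x\up\text{ and }y\neq b.
\end{array}
\]
\end{lemma}

\begin{proof}
Items 1 and 2 follow from Lemmas \ref{lemm:range} and \ref{lemm:exact}, because $\Box$ and $\cf$ agree in \isig.

\medskip\noindent
\emph{Item 3.} Provably in \ea, the range is eventually constant, and every range is upward closed under $Q$. So Lemma \ref{lemm:exact} gives $\ea\vdash\cfc\lambda_y\to\cfc\lambda_z$. Now apply Lemma \ref{lemm:friedman}.

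\medskip\noindent
\emph{Item 4.} By Lemmas \ref{lemm:range} and \ref{lemm:exact},
\[
\ea\vdash\lambda_{\hat y}\to\cfc\lambda_y\wedge\neg\cfc\neg\lambda_{yQ\up}.
\]
Reason in \isig, and assume $\lambda_x$ and $\lambda_y\rhd\neg\lambda_{yQ\up}$. Lemma \ref{lemm:friedman} yields $\Box_{\ea}\neg\lambda_{\hat y}$. Then the $Q$-move to $\hat y$ is available at all large stages, contrary to Lemma \ref{lemm:basic}.4.

\medskip\noindent
\emph{Item 5.} Reason in \isig, and assume $\lambda_x$ and $\Box(\lambda_z\to\pi(\dot e))$. Take a cut-free proof $c$ of this implication, and take $q\geq c,e$ with $h(q)=x$. These facts about $c,e,q$ are provable in $T$ by $\Sigma_1$-completeness, and $\theta(\dot q)$ is provable by Lemma \ref{lemm:rank}.

Now argue inside $T$, and suppose $\lambda_y$ and $\neg\pi(e)$. Since $y\neq0$, some move is made. So for all large $n$ we have $h(n)=y$ and $r(n)>q$, and there is $v\leq n$ with $\neg\delta(e,v)$. Thus the $S$-move to $z$ of rank $q$ is available at all large stages, which is impossible. We have shown $\Box(\lambda_y\to\pi(\dot e))$.

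\medskip\noindent
\emph{Item 6.} Let $Y:=yS_x\up$. This set contains $y$, includes $y\up$, and is upward closed under $S_x$. We first show
\begin{equation}\label{equa:trap}
T\vdash\forall k\,\big(h(k)=x\wedge\theta(k)\wedge\sigma_y(k)\to\lambda_Y\big).
\end{equation}
Reason in $T$. Let the first move at a stage $\geq k$ be made at stage $m$. Then $h(q)=x$ for $k\leq q\leq m$, and $h(m+1)=y$. Hence $K(h(q))\subseteq y\up\subseteq Y$ for all $q>m$.

Let $m'$ be the last stage after $m$ at which an $R$-move or a $Q$-move is made, and let $m':=m$ if there is none. If $m'>m$, the move at $m'$ is an $R$-move, since otherwise the final state would be auxiliary. In either case $h(m'+1)\in Y$.

The moves after stage $m'$ are $S$-moves. Their ranks decrease, so by $\theta(k)$ they all exceed $k$. Such a move of rank $q\leq m$ goes along $S_x$, and so cannot leave $Y$. Such a move of rank $q>m$ leads into $K(h(q))\subseteq Y$. By induction $h$ stays in $Y$, and \eqref{equa:trap} follows.

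Now reason in \isig, and assume $\lambda_x$ and $\lambda_y\cons\neg\lambda_Y$. Choose $k$ such that no move is available at any stage $\geq k$. Then $h(k)=x$. By $\Sigma_1$-completeness, Lemma \ref{lemm:rank} and \eqref{equa:trap}, we get $\Box(\neg\lambda_Y\to\neg\sigma_y(\dot k))$. As $\neg\sigma_y(\dot k)$ is $\Pi_1$, we conclude $\Box(\lambda_y\to\neg\sigma_y(\dot k))$. This implication then has a cut-free proof. So the $R$-move to $y$ is available at all large stages, a contradiction.
\end{proof}

Let $0$ force the same variables as $b$, and define an arithmetical realization by
\[
p^*:=\bigvee\{\lambda_x\mid x\in W\cup\{0\},\ x\Vdash p\}.
\]

\begin{lemma}\label{lemm:embed}
Let $x\in W$. If $x\Vdash A$, then $\isig\vdash\lambda_x\to A^*$. If $x\nVdash A$, then $\isig\vdash\lambda_x\to\neg A^*$.
\end{lemma}

\begin{proof}
We use induction on $A$. The atomic and boolean cases are clear. Let $A$ be $B\circ C$. For $y\in x\up$, let $Y_y$ be $yQ\up$ if $\circ$ is $\rhd$, and $yS_x\up$ if $\circ$ is $\cons$. We reason in $\isig+\lambda_x$ and use \principle{J1}--\principle{J3} freely.

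Suppose $x\Vdash B\circ C$. By Lemma \ref{lemm:solovay}.1 and the induction hypothesis, $B^*$ provably implies the disjunction of the $\lambda_y$ with $xRy\Vdash B$. For each such $y$, some $z\in Y_y$ forces $C$. We have $\lambda_y\circ\lambda_z$ by item 3 or 5 of that lemma, and $\Box(\lambda_z\to C^*)$ by the induction hypothesis. Hence $B^*\circ C^*$.

Suppose $x\nVdash B\circ C$. Take $y\in x\up$ such that $y\Vdash B$ and no member of $Y_y$ forces $C$. Then $y\neq b$. The induction hypothesis gives $\Box(\lambda_y\to B^*)$ and $\Box(C^*\to\neg\lambda_{Y_y})$. So $B^*\circ C^*$ would imply $\lambda_y\circ\neg\lambda_{Y_y}$, contrary to item 4 or 6.
\end{proof}

The last step is the familiar one from provability logic. For the role of the height, compare \cite{vis84}.

\begin{lemma}\label{lemm:zero}
Suppose that $b\Vdash\Box^{d+1}\bot$ and $T\nvdash\Box^d\bot$. Then $\lambda_0$ is true and $T+\lambda_b$ is consistent.
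\end{lemma}

\begin{proof}
Suppose that $h(n)=s\neq0$ in the standard model. By Lemma \ref{lemm:range}, $T\vdash\lambda_{K(s)}$. All members of $K(s)$ lie in $b\up$, and so force $\Box^d\bot$. Hence $T\vdash\Box^d\bot$ by Lemma \ref{lemm:embed}, a contradiction. So $\lambda_0$ is true. By Lemma \ref{lemm:solovay}.2, $\Diamond\lambda_b$ is true as well.
\end{proof}

We can now prove the conjecture of de Jongh and Visser. It is the case of item 1 below in which $T$ is $\Sigma_1$-sound.

\begin{theorem}\label{theo:main}
Let $T$ be a suitable theory and $A$ a modal formula.
\begin{enumerate}
\item If $T$ has height $\infty$, then $T\vdash A^*$ for all realizations $*$ iff $\ilmp\vdash A$.
\item If $T$ has finite height $n$, then $T\vdash A^*$ for all realizations $*$ iff $\ilmp\vdash\Box^n\bot\to A$.
\end{enumerate}
Both statements remain true if only arithmetical realizations are considered.
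\end{theorem}

\begin{proof}
The directions from right to left follow from Theorem \ref{theo:sound}. Suppose that the right-hand side fails. By Theorem \ref{theo:modal} there is a finite simple model with a root $b$ such that $b\nVdash A$, and in case 2 also $b\Vdash\Box^n\bot$. The hypothesis of Lemma \ref{lemm:zero} holds with $d=|W|$ in case 1, and with $d=n-1$ in case 2. So $T+\lambda_b$ is consistent. By Lemma \ref{lemm:embed} this theory proves $\neg A^*$. Hence $T\nvdash A^*$.
\end{proof}

\section{The true principles}

Solovay's second theorem \cite{sol76} also has an analogue. Let $\ilmp^\omega$ be the closure under Modus Ponens of the theorems of \ilmp and all formulas $\Box A\to A$.

\begin{theorem}\label{theo:true}
Let $T$ be a suitable theory whose arithmetical theorems are true, and let $\Phi$ be the set of subformulas of $A$. The following are equivalent.
\begin{enumerate}
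\item $\ilmp\vdash\bigwedge_{B\in\Phi}(B\to\Diamond B)\to A$.
\item $\ilmp^\omega\vdash A$.
\item $A^*$ is true for every arithmetical realization $*$.
\end{enumerate}
In particular, $\ilmp^\omega$ is decidable.
\end{theorem}

\begin{proof}
Clearly 1 implies 2, and 2 implies 3. Suppose that 1 fails. Take a finite simple model whose root $b$ refutes $A$ and forces $B\to\Diamond B$ for all $B\in\Phi$, and apply the construction of Section \ref{sect:arith}. We show by induction on $E\in\Phi$ that $\isig+\lambda_0$ proves $E^*$ if $b\Vdash E$, and proves $\neg E^*$ otherwise. Since $\lambda_0$ is true by Lemma \ref{lemm:zero}, it follows that $A^*$ is false.

Only the case $E=B\circ C$ needs an argument. If $b\nVdash E$, we repeat the last paragraph of the proof of Lemma \ref{lemm:embed} with a witness $y\in b\up$, using Lemma \ref{lemm:solovay} for $x=0$ and the fact that $S_0=S_b$.

Let $b\Vdash E$, and reason in $\isig+\lambda_0$. As before, $\lambda_y\circ C^*$ holds for each $y\in b\up$ that forces $B$. By Lemmas \ref{lemm:basic}.4 and \ref{lemm:embed} and the induction hypothesis, $B^*$ provably implies the disjunction of these $\lambda_y$, with the extra disjunct $\lambda_0\vee\lambda_b$ in case $b\Vdash B$. In that case some $y\in b\up$ forces $B$, and $\lambda_0\vee\lambda_b$ provably implies $\Diamond\lambda_y$. Then \principle{J5} gives $(\lambda_0\vee\lambda_b)\circ C^*$. So in both cases $B^*\circ C^*$.
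\end{proof}

\section{\zf and \gb}

We return to the comparison that H\'ajek started. Let $(T_0,T)$ be $(\pa,\aca)$ or $(\zf,\gb)$. We use two classical facts, both provable in \pa (see \cite{hp93}, \cite{vis98}). First, $T$ is conservative over $T_0$. Second, by the Orey--H\'ajek characterization, interpretability and $\Pi_1$-conservativity coincide for finite extensions of $T_0$. So for sentences $\alpha,\beta$ of $T_0$, the theory \pa proves that $\alpha\cons\beta$ holds over $T$ iff $T_0+\alpha$ interprets $T_0+\beta$.

\begin{corollary}
Assume that $T_0$ is $\Sigma_1$-sound. Let variables range over sentences of $T_0$. Read $\Box$ as provability in $T_0$, $\cons$ as interpretability over $T_0$, and $\rhd$ as interpretability over $T$. Then the formulas all of whose instances are provable in $T_0$ are exactly the theorems of \ilmp.
\end{corollary}

\begin{proof}
By the two facts and induction on $A$, this reading of $A$ is equivalent in $T_0$ to $A^*$. The latter is provable in $T_0$ iff it is provable in $T$. Now apply Theorem \ref{theo:main}, including its last sentence.
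\end{proof}

The examples of H\'ajek and Solovay show that neither notion of interpretability implies the other. Already the frames of depth one show that any two finite patterns can occur together.

\begin{corollary}
Assume that $T_0$ does not prove its own inconsistency. Let $\leq_1$ and $\leq_2$ be any two preorders on a finite set $I$. There are arithmetical sentences $\lambda_i$ such that for all $i,j\in I$,
\[
\begin{array}{lll}
T_0+\lambda_i\text{ interprets }T_0+\lambda_j&\text{iff}&i\leq_1j,\\
T+\lambda_i\text{ interprets }T+\lambda_j&\text{iff}&i\leq_2j.
\end{array}
\]
\end{corollary}

\begin{proof}
Let $W:=\{b\}\cup I$ and $R:=\{b\}\times I$. Let $S_b$ be $\leq_1$, and let $Q$ be the union of $\leq_2$ and $\{b\}\times W$. This frame is simple. By Lemma \ref{lemm:zero} with $d=1$, the sentence $\lambda_0$ is true. Now use items 3--6 of Lemma \ref{lemm:solovay} with $x=0$.
\end{proof}

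\section{Delimitation of the result}

Visser's theorem on \ilp already applies to $\ea+\mathsf{supexp}$. Theorem \ref{theo:main} does not extend that far. This theory is $\Pi_2$-axiomatized, so it validates Zambella's principle
\[
(A\cons B)\wedge(B\cons A)\to A\cons A\wedge B
\]
for all $A$ and $B$ built with $\wedge$ and $\vee$ from formulas $\Box C$, $\neg\Box C$ and $C\cons D$; see \cite{bv05} and \cite[Section 7]{bjj09}.

This principle is not derivable in \ilmp. Take the frame with $w\up=\{y,z,u,v\}$, $y\up=z\up=\{u,v\}$ and $u\up=v\up=\emptyset$. Let $Q$ be the reflexive closure of $R$. For $a,a'\in w\up$ let $aS_wa'$ iff $a'\up\subseteq a\up$. Let $uS_yv$ and $vS_zu$ be the only nontrivial pairs of $S_y$ and $S_z$. This frame is simple. Make $p$ true only at $u$ and $q$ true only at $v$, and put
\[
A:=\Diamond\top\wedge(p\cons q),\qquad\qquad B:=\Diamond\top\wedge(q\cons p).
\]
Within $w\up$, the formula $A$ holds only at $y$ and $B$ holds only at $z$. So the principle fails at $w$.

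Thus the assumption that $T$ contains \isig cannot be weakened to the totality of superexponentiation. We have not determined the joint logic of $\ea+\mathsf{supexp}$. We also leave open the complexity of \ilmp, since our construction of types gives no elementary bound on the size of a countermodel.

\end{document}
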